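# Analytical Results for Exact Renormalization Group Equations at Finite N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the evolution equation for the potential of the $O(N)$-symmetric scalar theory, keeping the radial mode, for every $N\ge1$. For a quartic classical potential we enclose the solution, at all fields and scales, between two explicit functions. For $2<d<4$ and the optimized cutoff we prove that there is exactly one non-trivial fixed point with $u''\ge0$, that it has one relevant and no marginal direction, and that every critical trajectory in this class converges to it. The critical exponents exist and satisfy $1/2<\nu<1/(d-2)$. No small parameter or numerical input is used.

## 1. Introduction

Exact renormalization group equations [1,2] remain hard to solve even after they have been reduced to one equation for the potential. In the $O(N)$-symmetric scalar theory the obstacle is the radial mode, which makes this equation second order. For $N\to\infty$ it can be dropped. Tetradis and Litim [3], extending ref. [4], integrated the remaining first order equation. They showed that the critical $\phi^4$ theory runs into the Wilson-Fisher fixed point in three dimensions, that it becomes free in four, and that the symmetry is restored in two. Later exact solutions [5] concern the same limit.

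At finite $N$ the fixed point and its spectrum are known accurately from expansions and numerical work [6], but few statements have been proved. For $N=1$, Felder [7] constructed non-trivial fixed points, and Lima [8] proved uniqueness for $3\le d<4$ and absence for $d\ge4$. In the related hierarchical model the three-dimensional fixed point has been constructed with computer assistance [9]. Complete critical trajectories have been controlled near the upper critical dimension [10], and in four dimensions, where the limit is Gaussian [11]. To our knowledge, convergence to the Wilson-Fisher fixed point has not been proved for the three-dimensional evolution equation at any finite $N$.

In this paper we establish the picture of the second order transition found in ref. [3] for all integers $N\ge1$. We first show that the large $N$ solution for a quartic classical potential remains exact if $N$ is replaced by a function which lies between $N-1$ and $N+2$. We then take $2<d<4$ and consider all potentials whose derivative with respect to $\rho=\frac12\phi^a\phi_a$ is non-decreasing. This class contains exactly one non-trivial fixed point, with exactly one relevant direction. Every trajectory in the class ends in the symmetric phase, in the phase with spontaneous symmetry breaking, or at this fixed point. The scaling laws follow from the full non-linear evolution.

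Our framework is the effective average action [2] with a classical kinetic term and an arbitrary potential $U_k$, where $k$ is the infrared cutoff. At finite $N$ this is an approximation to the field theory, and our statements are theorems about the resulting equation. We use the optimized cutoff [12] unless stated otherwise.

Several tools are borrowed. The Legendre map to the Polchinski equation is due to Morris [13], and the gradient structure of the flow to Zumbach [14]. The use of scaling generators as comparison functions in a shooting argument follows Kwong [15]. The division into two phases and a threshold is familiar from reaction-diffusion equations [16]. The main new ingredients are the inequality (2.13) and the two monotonicity properties derived in section 3a.

## 2. The $O(N)$-symmetric scalar theory

We set the ultraviolet cutoff $\Lambda$ to one and define $\tau=-\ln k$, $\tilde\rho=k^{2-d}\rho$ and $u=k^{-d}U_k$. The evolution equation is

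$$\partial_\tau u'=2u'-(d-2)\tilde\rho u''+\frac{(N-1)u''}{(1+u')^n}+\frac{3u''+2\tilde\rho u'''}{(1+u'+2\tilde\rho u'')^n}.\tag{2.1}$$

Here $n=2$ for the optimized cutoff and $n=1$ for the sharp cutoff of ref. [3]. A factor $4v_d/d$ or $2v_d$ respectively, with $v_d^{-1}=2^{d+1}\pi^{d/2}\Gamma(d/2)$, has been absorbed in $\rho$ and $U_k$. The last term comes from the radial mode. We abbreviate

$$\gamma=\tfrac12(d-2),\qquad \alpha=\tfrac12(d+2).$$

We call a smooth potential *admissible* if

$$1+u'>0,\qquad u''\ge0\qquad\text{for all }\tilde\rho\ge0.\tag{2.2}$$

Classical potentials are taken to be admissible, with $u'\to\infty$ for large fields. The main example is

$$U_\Lambda'(\rho)=\lambda(\rho-\kappa),\qquad\lambda>0,\quad\lambda\kappa<1.\tag{2.3}$$

The last condition keeps the initial potential away from the pole of eq. (2.1).

### a) Existence and comparison of solutions

For $n=2$, eq. (2.1) is the derivative of

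$$\partial_\tau u=du-(d-2)\tilde\rho u'-\frac{N-1}{1+u'}-\frac1{1+u'+2\tilde\rho u''}.$$

Let $w(x)$, $x\in\mathbb R^N$, be the Legendre transform of $u+\tilde\rho$ with respect to the rescaled field. The two fractions add up to $\Delta w$, and

$$\partial_\tau w=\Delta w+|\nabla w|^2-\alpha\,x\cdot\nabla w+dw.\tag{2.4}$$

We write $r=|x|$ and $z=r^2/2$. Primes on functions other than $u$ and $U$ denote $z$-derivatives. The Goldstone and radial propagators are

$$\chi=w'=\frac1{1+u'},\qquad\chi_L=\chi+2z\chi'=\frac1{1+u'+2\tilde\rho u''},\qquad\text{with }\tilde\rho=z\chi^2.\tag{2.5}$$

Admissibility means $0<\chi_L\le\chi$. Thus $\chi$ decreases with $z$, while $|\nabla w|=r\chi$ increases. The evolution equation becomes

$$\partial_\tau\chi=2z\chi''+(N+2)\chi'+(4\chi-2\alpha)z\chi'+2\chi(\chi-1).\tag{2.6}$$

For any trial potential, the difference between the two sides of eq. (2.6) is $-\chi\chi_L$ times that of eq. (2.1). Supersolutions of one equation are therefore subsolutions of the other.

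The difference $h=\chi_1-\chi_2$ of two solutions, the slope $g=-\chi'$, and $\chi_L$ obey

$$\partial_\tau h=2zh''+(N+2)h'+(4\chi_1-2\alpha)zh'+(4z\chi_2'+2\chi_1+2\chi_2-2)h,\tag{2.7}$$

$$\partial_\tau g=2zg''+(N+4)g'+(4\chi-2\alpha)zg'+(6\chi+2\chi_L-d-4)g,\tag{2.8}$$

$$\partial_\tau\chi_L=2z\chi_L''+N\chi_L'+(4\chi-2\alpha)z\chi_L'+2(\chi_L-1)\chi_L+2(N-1)g.\tag{2.9}$$

The indices in the coefficients of eq. (2.7) may be interchanged. The first two terms on each r.h.s. form a radial Laplacian, so $z=0$ is an interior point.

We use two standard results on parabolic equations [17].

- *The maximum principle.* If the drift grows at most linearly in $r$ and the zeroth order coefficient is bounded above, a bounded supersolution which starts non-negative remains so. It becomes strictly positive if it does not vanish identically at the start.
- *Interior estimates.* A bound on $\nabla w$ in a region of $(x,\tau)$ bounds all its derivatives in any smaller region. The constants are polynomial in that bound and in $r$.

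Substitution in eq. (2.6) shows that $a+b/r$, with $b\ge0$, is a supersolution if $da/d\tau=2a(a-1)$ and $db/d\tau=(2a+\gamma)b$. The only term left over is $-(N-1)b/r^3\le0$ on the r.h.s. A divergence of an upper bound at $r=0$ does not affect the comparison. For $0<a<1$ one finds $(1-a)/a\propto e^{2\tau}$ and $b/(1-a)\propto e^{\gamma\tau}$. Hence, if $\chi\le a+b/r$ at some scale $k_1$, then in units $k_1=1$

$$\frac{\partial U_k}{\partial\phi}\ge\frac{(1-a)\phi-b}{a}\qquad\text{for all }k\le k_1,\qquad\phi=\sqrt{2\rho}.\tag{2.10}$$

To construct the solution we replace the initial $r\chi$ by $j\tanh(r\chi/j)$, which preserves $0<\chi_L\le\chi$. In dimensionful variables eq. (2.4) is the viscous Hamilton-Jacobi equation $-k^{-1}\partial_kW=k^d\Delta W+|\nabla W|^2$. For smooth data with bounded first and second derivatives it has a solution with the same properties for all $k>0$ [17]. Eq. (2.8) gives $g\ge0$, and then eq. (2.9) gives $\chi_L>0$.

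The bound $r\chi\le ar+b$ is independent of $j$, so the interior estimates allow us to take $j\to\infty$. The limit exists for all $\tau$ and satisfies $0<\chi_L\le\chi\le\chi(0,\tau)$. By eq. (2.7) it is the only such solution, and it depends monotonically and continuously on the initial condition.

### b) Analytical bounds

Omit the radial term of eq. (2.1) and replace $N-1$ by a number $M\ge0$. With $m^2=U_k'$, the method of characteristics gives

$$\rho=R(m^2)-MI_k(m^2),\qquad I_k(m^2)=\int_k^1\frac{q^{d+2n-3}\,dq}{(q^2+m^2)^n}.\tag{2.11}$$

For $n=1$ and $M=N$ this is the solution of ref. [3]. We take initial conditions of the form

$$R(m^2)=c_0+c_1m^2-\frac{c_2}{(1+m^2)^2},\qquad c_1,c_2\ge0,\quad c_1+c_2>0.\tag{2.12}$$

Up to a constant, $\rho$ is then a positive combination of $m^2$ and of functions $-(q^2+m^2)^{-j}$ with $q\ge k$ and $j=1,2$. Each of them satisfies $0\le-(k^2+m^2)\,\partial_{m^2}^2\rho\le3\,\partial_{m^2}\rho$, and so does their sum. For the inverse function this reads $0\le(1+u')u'''\le3u''^2$. Inserting it in the radial term we obtain

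$$0<\frac{3u''+2\tilde\rho u'''}{(1+u'+2\tilde\rho u'')^n}\le\frac{3u''}{(1+u')(1+u'+2\tilde\rho u'')^{n-1}}\le\frac{3u''}{(1+u')^n}.\tag{2.13}$$

Consequently eq. (2.11) defines a subsolution of the full eq. (2.1) for $M=N-1$, and a supersolution for $M=N+2$. For the classical potential (2.3) the true solution lies between the two. This means

$$\boxed{\,U_k'(\rho)=\lambda\Big[\rho-\kappa+(N+\vartheta)\,I_k\big(U_k'(\rho)\big)\Big],\qquad-1\le\vartheta(\rho,k)\le2.\,}\tag{2.14}$$

The result holds for every $N\ge1$, $k>0$ and $\rho\ge0$, including the non-convex part of the potential. For $d=3$ and $n=2$ the integral is

$$I_k(m^2)=\left[q+\frac{m^2q}{2(q^2+m^2)}-\frac{3m}2\arctan\frac qm\right]_{q=k}^{q=1},\tag{2.15}$$

continued analytically to $m^2<0$.

For the sharp cutoff we have not constructed the solution. However, eq. (2.14) holds for any smooth solution which avoids the poles and has $U_k'/\rho\to\lambda$ for $\rho\to\infty$, locally uniformly in $k$. To see this, start the two bounds from $(\lambda\pm\epsilon)\rho-\lambda\kappa\pm\epsilon$ and use $M=N+2+\epsilon$ in the upper one. The differential inequalities are then strict, and a first contact with the solution would occur at finite $\rho$. This is impossible, because the r.h.s. of eq. (2.1) increases with $u'''$ for $\tilde\rho>0$, and with $u''$ at $\tilde\rho=0$. Finally let $\epsilon\to0$. From here on $n=2$.

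We need one more consequence of eq. (2.13). Suppose that an admissible solution has $\chi(K)\ge\chi_K$ at some scale $k_1$. As $\chi$ decreases and $z\chi^2$ increases, we have $\chi\ge\chi_K(1+z/K)^{-1/2}$ for all $z$. This lower bound is of the form (2.12). In units $k_1=1$ we obtain, for all $k\le k_1$,

$$U_k'(\rho)\le m^2\qquad\text{for}\quad0\le\rho\le K\left[\chi_K^2-\frac1{(1+m^2)^2}\right]-(N+2)I_k(m^2).\tag{2.16}$$

With $K$ and $m^2$ large, this also shows that $\tilde\rho=z\chi^2$ covers the whole positive axis at all times.

## 3. The Wilson-Fisher fixed point

Let $d>2$, and let $\chi>0$ be a non-constant, $\tau$-independent solution of eq. (2.6) with $0\le\chi_L\le\chi$. We derive its properties here and prove its existence for $d<4$ in section 4.

A dot denotes $z\,d/dz$. We define

$$A=-\dot\chi/\chi,\qquad y=1-2A=\chi_L/\chi,\qquad P=\dot A,\tag{3.1}$$

so that $0\le A\le\frac12$. A regular solution is determined by $\chi_0=\chi(0)$, and $A=2(\chi_0-1)z/(N+2)+O(z^2)$. Hence $\chi_0>1$, and $P/A\to1$ for $z\to0$. The fixed point equation and its derivative are

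$$Y\equiv2P+A(N-2A)=2z\,[\chi y-(1-\alpha A)],\tag{3.2}$$

$$2\dot P=[2-N+4A+2z(\alpha-2\chi)]P+A(N-2A-2z\chi y).\tag{3.3}$$

### a) The shape of the potential

I) *We have $0<A<1/\alpha$ for $z>0$.* A zero of $A$ would be a minimum. Then $\chi'=\chi''=0$ there, which forces $\chi\equiv1$.

At a zero of $P$, eqs. (3.2), (3.3) give $2\dot P=A[(N-2A)(1-A)+2z(\alpha A-1)]$. This is positive for $A\ge1/\alpha$. So $A$ could reach $1/\alpha$ only with $P>0$, and would increase from then on. Eq. (3.2) would give $P\to\infty$, contradicting $A\le\frac12$.

II) *The function $A$ is strictly increasing.* The last term of eq. (3.3) equals $AyJ$, where

$$J=1+\frac{N-1}y-2z\chi,\qquad\dot J=\frac{2(N-1)P}{y^2}-2z\chi(1-A).$$

Thus $\dot J<0$ whenever $P\le0$. At a first zero of $P$ we would have $J\le0$. Both $J$ and $P$ would turn negative, and by eq. (3.3) they would stay negative.

Then $A$ and $\chi$ have limits for $z\to\infty$. The square bracket in eq. (3.2) must tend to zero, as otherwise $|P|\to\infty$. Since $A$ stays away from $1/\alpha$, the limit of $\chi$ is positive. This requires $A\to0$, and hence $\chi\to1$ from above. But for $\chi>1$ eq. (3.2) gives $2P\ge A(2\gamma z-N)$, which is positive for large $z$. This contradiction shows that $P>0$ everywhere. In particular $\chi\to0$ for $z\to\infty$.

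III) *Auxiliary relations.* We introduce

$$B=\frac Y{2z\chi y}=1-\frac{1-\alpha A}{\chi y},\qquad\dot B=\frac{\gamma\,(P-\Pi)}{\chi y^2},\qquad\Pi(A)=\frac{Ay(1-\alpha A)}\gamma.\tag{3.4}$$

By II, $B>0$. Also $z\chi y\to\infty$, because $y>\gamma/\alpha$ and $A<\frac12$. As $P$ cannot tend to infinity, $\liminf_{z\to\infty}B=0$.

Eliminating $\chi$ from eq. (3.3) we find

$$2\dot P=\Phi(A,P)+\frac{2\gamma z}y(P-\Pi),\qquad\Phi=[2P+A(N-2A)]\Big(1-A-\frac{2P}y\Big)-(N-4A)P.\tag{3.5}$$

For a polynomial $f(A)$ with $f(0)=0$ and derivative $f_A$, it follows that

$$2(P-f)^{\displaystyle\cdot}=c_f\,(P-f)+T_f+\frac{2\gamma z}y(P-\Pi),\qquad T_f=\Phi(A,f)-2ff_A.\tag{3.6}$$

The coefficient $c_f$ is continuous and tends to $2-N-2f_A(0)$ for $z\to0$. If $f_A(0)=1$ this limit is $-N$. In that case $P-f$ is the integral from $z=0$ of the last two terms, with a positive kernel.

We use three polynomials: $\Pi$, $f_1=Ay(1+Ay)$ and $f_2=A(1-A)$. Multiplying out gives

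$$T_\Pi=\frac{Ay^3}{\gamma^2}\,Q(y),\qquad Q(y)=\alpha(d-1-\alpha y)-(N-1)\gamma\,\frac{y-\gamma}{y^3},\tag{3.7}$$

$$T_{f_1}=-A^2\big[(N-2)(1+y)+(1-2y)^2(1+2y)+y^2(1-y)+y^4(4-3y)\big],\tag{3.8}$$

$$T_{f_2}=-2NA^2(1-A)/y.\tag{3.9}$$

IV) *For $d<4$ the function $B$ is strictly decreasing.* Since $\gamma<1$, we have $P<\Pi$ near $z=0$. Suppose that $P=\Pi$ for the first time at $z_0$, where $y=y_0$. Eq. (3.6) with $f=\Pi$ then requires $Q(y_0)\ge0$.

We claim that $Q$ is strictly decreasing on $(0,y_0]$. For $N=1$ this is obvious. For $N\ge2$ we have $T_{f_1}<0$, and $P\le\Pi$ up to $z_0$. Eq. (3.6) therefore gives $\Pi=P<f_1$ at $z_0$. After division by $Ay$ this reads

$$\frac{y_0}\gamma+\frac{y_0}2-\frac12<1+Ay_0<1+\frac{y_0}2,$$

so that $y_0<3\gamma/2$. On this range $(y-\gamma)/y^3$ is increasing, and the claim follows.

Since $y$ decreases with $z$, we conclude that $T_\Pi>0$ for all $z>z_0$. Eq. (3.6) is then a linear equation for $P-\Pi$ with a positive source, so $P>\Pi$ for all $z>z_0$. Thus $B$ increases there, contradicting III.

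Therefore $P<\Pi$ everywhere, and $B$ decreases from $1-1/\chi_0$ to zero. Eqs. (3.6), (3.9) now give in addition $P<A(1-A)$.

### b) Stability and uniqueness

For the rest of this section $2<d<4$. The linearization of eq. (2.6) is

$$Lh=\frac1\sigma(2z\sigma h')'+Vh,\qquad\sigma=z^{N/2}e^{2w-\alpha z},\qquad V=4\chi(1-A)-2.\tag{3.10}$$

It is self-adjoint with respect to $\sigma\,dz$. Its spectrum is discrete, because in the variable $r$ the operator $-L$ is equivalent to a Schrödinger operator whose potential grows as $\alpha^2r^2/4$. Positive eigenvalues correspond to relevant $O(N)$-symmetric perturbations.

Let $H$ be the regular solution of $LH=0$ with $H(0)=1$. By the oscillation theorem [18], the number of positive eigenvalues equals the number of zeros of $H$.

The fixed point equation implies

$$L\chi=2\chi^2y,\qquad L(z\chi')=2z\chi''+(N+2)\chi'=-2\chi^2yB.\tag{3.11}$$

As $A$ increases from zero and $B$ decreases to zero, they cross exactly once, at a point $z_1$ where both equal $A_1$. We set

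$$F=\chi\,(A_1-A),\qquad LF=2\chi^2y\,(A_1-B).$$

Then $F>0>LF$ for $z<z_1$, and $F<0<LF$ for $z>z_1$. For any function $\psi$,

$$\mathcal W_\psi\equiv2z\sigma(H\psi'-H'\psi)\qquad\text{satisfies}\qquad\mathcal W_\psi'=\sigma H\,L\psi.\tag{3.12}$$

We draw three conclusions.

- $H$ has no zero in $(0,z_1]$. At the first one we would have $\mathcal W_F=-2z\sigma H'F\ge0$, whereas integration of eq. (3.12) gives $\mathcal W_F<0$.
- $H$ has a zero. Otherwise $\mathcal W_\chi$ is positive and increasing, and $(H/\chi)'=-\mathcal W_\chi/(2z\sigma\chi^2)\to-\infty$, which is a contradiction.
- At the first zero $\mathcal W_F<0$, and $\mathcal W_F$ decreases as long as $H<0$. Hence $(H/F)'=-\mathcal W_F/(2z\sigma F^2)$ stays positive. So $H$ stays negative, and $|H|$ grows at least as $e^{(\alpha-\epsilon)z}$ for every $\epsilon>0$.

Thus $H$ has exactly one zero and is not normalizable. **The operator $L$ has one positive eigenvalue $\theta$, and all other eigenvalues are strictly negative.**

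For uniqueness we consider all regular solutions of the fixed point equation with $\chi_0>1$. The function $A$ either stays in $(0,1/\alpha)$ for ever, or leaves this interval through its upper or its lower end. By the arguments in I the exits are transversal. Each kind of exit therefore occurs on an open set of values of $\chi_0$.

Let $\hat\chi$ be a solution with $\hat\chi_0$ close to the value $\chi_0$ of our fixed point. Put $\xi=\ln(\hat\chi/\chi)$ and $\eta=\hat A-A$. From eq. (3.2),

$$\dot\xi=-\eta,\qquad\dot\eta=\Big[z(\alpha-2\hat\chi)-\frac N2+A+\hat A\Big]\eta+zy(\hat\chi-\chi).\tag{3.13}$$

To first order $\xi=(\hat\chi_0-\chi_0)H/\chi$, and $-H/\chi$ grows faster than any power of $z$. We can therefore fix $z_2>(N+4)/2$ with the following property. For all sufficiently small $\hat\chi_0-\chi_0\ne0$, no exit has occurred before $z_2$, and at $z_2$

$$\chi,\hat\chi<\tfrac13,\qquad|\eta|>|\xi|,\qquad\operatorname{sign}\eta=\operatorname{sign}(\hat\chi_0-\chi_0).$$

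While these inequalities hold and $0<\hat A<1/\alpha$, we have $|\hat\chi-\chi|\le|\xi|/3$. Eq. (3.13) then gives $|\eta|^{\displaystyle\cdot}\ge2|\eta|$ and $|\xi|^{\displaystyle\cdot}\le|\eta|$. So the inequalities persist and $|\eta|$ grows at least as $z^2$, until an exit occurs.

Every fixed point value of $\chi_0$ thus has upper exits immediately to its right and lower exits immediately to its left. These values form a closed set of isolated points. The interval between two consecutive ones would be the union of two disjoint, non-empty open sets, which is impossible. **There is at most one non-trivial admissible fixed point.** We denote it by $\chi_\star$.

### c) The relevant eigenvalue

Let $E>0$ be the eigenfunction belonging to $\theta$. For large $z$ we have $V<0$, so $2z\sigma E'$ is increasing. Its limit must vanish, since $E$ is positive and normalizable. Hence $-2z\sigma E'=\int_z^\infty\sigma(\theta-V)E\,dz$, and $E$ is eventually decreasing. Using $\sigma'/\sigma\to-\alpha$ we obtain

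$$|zE'|\le CE,\qquad E\to0\quad\text{for }z\to\infty.\tag{3.14}$$

The second statement holds because a positive limit would keep $-zE'$ away from zero. Here and below $C$ denotes a positive constant.

We bound $\theta$ through the identity $\theta\int\sigma E\psi=\int\sigma E\,L\psi$ with positive $\psi$. The fixed point equation gives

$$L\psi_1=2\psi_1+\big[\chi^2(N-1+y^2)\big]',\qquad\psi_1=\chi^2y,\tag{3.15}$$

$$L\psi_2=(d-2)\psi_2-2(y\psi_2)'=\Big[d-2+\frac{4P+2y\zeta}z\Big]\psi_2,\qquad\psi_2=(1/\chi)',\tag{3.16}$$

where $\zeta=-\dot\psi_2/\psi_2=1-A-P/A$. Since $\chi$ and $y$ decrease, eq. (3.15) gives $\theta<2$. From $0<P<A(1-A)$ we get $0<\zeta<1$ and $0<4P+2y\zeta<2$. So eq. (3.16) gives $\theta>d-2$.

For $\psi=z^{-\mu}\psi_2$ with $\mu>0$ we find

$$\frac{L\psi}\psi=d-2+\mu(2\alpha-4\chi)+\frac{4P+2y\zeta+2\mu^2-\mu N+4\mu\zeta}z.$$

The last numerator is smaller than $2+2\mu^2-\mu(N-4)$. This is non-positive for $N\ge8$ and $\mu=4/(N-4)$, and the boundary terms at $z=0$ vanish for this choice. Altogether

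$$d-2<\theta<2\quad(N\ge1),\qquad\theta<d-2+\frac{4(d+2)}{N-4}\quad(N\ge8).\tag{3.17}$$

## 4. The phase transition

We return to the evolution of an arbitrary admissible classical potential, with $d>2$. Let $\chi_b=1+\gamma/4$ and $z_b=(N+2)/\gamma^2$. There are three possibilities.

(i) *At some scale $k_1$, $\chi(0)<1$.* Eq. (2.10) with $b=0$ shows that from then on $U_k'(0)$ is positive and does not decrease as $k$ is lowered. By eq. (2.16) it is bounded. The theory is in the symmetric phase, with a finite mass $m_R^2=\lim_{k\to0}U_k'(0)>0$, and $\chi\to0$.

(ii) *At some scale $k_1$, $\chi(z_b)>\chi_b$.* We use eq. (2.16) with $m^2=0$ and $I_k(0)\le1/(d-2)$. The minimum of the potential satisfies

$$\rho_0(k)\ge\frac{N+2}{16}\,k_1^{d-2}\qquad\text{for all }k\le k_1.\tag{4.1}$$

The symmetry is spontaneously broken.

(iii) *Neither happens.* We call such a trajectory critical.

On a critical trajectory $\chi(0)\ge1$ and $|\nabla w|\le\chi_b\max(r,\sqrt{2z_b})$ for all $\tau$. The interior estimates then bound all derivatives of $\nabla w$ by polynomials in $r$, uniformly for $\tau\ge1$.

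Let $\langle\cdot\rangle$ denote the average with the weight $Z^{-1}e^{2w-\alpha z}d^Nx$, where $Z$ is the normalization. As $2\chi_b<\alpha$, this weight has uniform Gaussian tails. The quantity

$$\mathcal E=\big\langle|\nabla w|^2-dw\big\rangle+\frac d2\ln Z\tag{4.2}$$

does not change when a constant is added to $w$, and is therefore bounded. Integration by parts and eq. (2.4) give

$$\frac{d\mathcal E}{d\tau}=-2\Big\langle\big(\partial_\tau w-\langle\partial_\tau w\rangle\big)^2\Big\rangle.\tag{4.3}$$

The r.h.s. is thus integrable in $\tau$. For any $\tau_j\to\infty$, a subsequence of $\chi(z,\tau_j+\tau)$ converges locally with all derivatives. In the limit $\partial_\tau w$ is independent of $x$, so $\partial_\tau\chi=0$. Every limit point of a critical trajectory is therefore either the Gaussian fixed point $\chi=1$ or a fixed point of the type studied in section 3.

Critical trajectories exist. Consider eq. (2.3) with $\lambda<(d-2)/(N+2)$.

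- For $\kappa<(N-1)/(d-2)$, eq. (2.14) forces $U_k'(0)>0$ at small $k$. This is case (i).
- For $\kappa>(N+2)/(d-2)$ we use $I_k(pk^2)\to1/(d-2)$, valid for every fixed $p>-1$. Eq. (2.14) gives $u'\le p$ on a range of $\tilde\rho$ which grows without bound. This leads to case (ii).

Cases (i) and (ii) are mutually exclusive open conditions on $\kappa$. So there is a critical value, and every such value obeys

$$\frac{N-1}{d-2}\le\kappa_{cr}\le\frac{N+2}{d-2}.\tag{4.4}$$

### a) Three dimensions

The following arguments hold for all $2<d<4$.

I) *Convergence.* The limit set of a critical trajectory is connected and contains at most two points. Hence the trajectory converges. Suppose that the limit is $\chi=1$. On a fixed interval $0\le z\le\ell$ and for late times we then have

$$2\alpha-4\chi\ge\gamma,\qquad6\chi+2\chi_L-d-4\ge\tfrac34(4-d).$$

The function $e^{(4-d)\tau/2}(\ell-z)$ is a subsolution of eq. (2.8), provided that $\ell\min\{\gamma,(4-d)/4\}\ge N+4$. As $g>0$, it follows that $g$ grows exponentially. This contradicts $g\to0$.

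**Hence $\chi_\star$ exists, and every critical trajectory converges to it**, locally with all derivatives. Because $\chi$ is decreasing, $|z\chi'|\le\chi/2$ and $\chi_\star(\infty)=0$, the convergence of $\chi$ and $z\chi'$ is also uniform in $z$.

II) *Separation of trajectories.* Consider two different, ordered solutions. Assume that during $\tau_0\le\tau\le\tau_1$ both are within $2\epsilon$ of $\chi_\star$, and that for one of them $z\chi'$ is within $\epsilon$ of $z\chi_\star'$. The operator in eq. (2.7) then differs from $L$ by $O(\epsilon)\,z\partial_z+O(\epsilon)$.

Choose a constant $E_0>0$ so small that $E_0<E(0)$ and $E_0V\le\epsilon E$ everywhere. This is possible because $V<0$ for large $z$. By eq. (3.14), and for small $\epsilon$,

$$e^{(\theta+C\epsilon)\tau}(E+E_0)\qquad\text{and}\qquad e^{(\theta-C\epsilon)\tau}(E-E_0)\tag{4.5}$$

are respectively a supersolution, and a subsolution on the bounded set where $E>E_0$. The constant $C$ is independent of $\epsilon$. The difference of the two solutions therefore grows at a rate between $\theta-C\epsilon$ and $\theta+C\epsilon$.

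In particular, two different ordered solutions cannot both converge to $\chi_\star$. So $\kappa_{cr}$ is unique, and it separates the two phases.

III) *Critical exponents.* We perturb any critical classical potential by a mass term, $u'\to u'-\delta$. For eq. (2.3), $\delta=\lambda(\kappa-\kappa_{cr})$. Let $h$ be the difference between the perturbed and the critical solution.

Initially $\partial\chi/\partial\delta=\chi\chi_L$ is positive and bounded. By eq. (2.7), at any fixed time $h/\delta$ is bounded above, and bounded away from zero on compact sets, uniformly for small $\delta$. Fix $\epsilon$, and choose $\tau_0$ such that the critical $\chi$ and $z\chi'$ stay within $\epsilon$ of their limits afterwards.

Let $\tau_\delta=-\ln k_\delta$ be the first time at which $\sup_z|h|=\epsilon$. This supremum is continuous in $\tau$, because the bounds $a+b/r$ with small $a$ control large $z$. The comparison functions (4.5) give, for $\delta\to0$,

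$$\frac1{\theta+C\epsilon}-o(1)\le\frac{\ln k_\delta}{\ln|\delta|}\le\frac1{\theta-C\epsilon}+o(1).\tag{4.6}$$

We claim that, within a further time which is bounded independently of $\delta$, case (ii) occurs if $\delta>0$, and $\chi(0)$ falls below $\frac12$ if $\delta<0$.

If not, there is a sequence $\delta\to0$ of fixed sign along which the waiting time diverges. Case (ii) does not occur during the wait; for $\delta<0$ this follows from $h<0$. So the uniform estimates apply, and a subsequence of $\chi(z,\tau_\delta+\tau)$ converges to a solution for which neither (i) nor (ii) ever occurs. This solution lies on one side of $\chi_\star$. It differs from $\chi_\star$ at $\tau=0$, since local convergence to $\chi_\star$ would be uniform and would contradict $\sup|h|=\epsilon$.

By eq. (4.3) this solution converges to a fixed point. The ordering excludes $\chi=1$, because $\chi_\star-1$ changes sign. Convergence to $\chi_\star$ is excluded by II. This proves the claim.

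The claim gives $m_R\ge k_\delta/C$ for $\delta<0$. With eq. (4.1) it gives $\rho_0\ge k_\delta^{d-2}/C$ for $\delta>0$, where $\rho_0$ is any limit value of $\rho_0(k)$ for $k\to0$. For the opposite bounds we use $|\chi-\chi_\star|\le2\epsilon$ at the scale $k_\delta$. Eq. (2.16) with $K=1$ and $\chi_K=\chi_\star(1)/2$ yields $m_R\le Ck_\delta$. Eq. (2.10) with $a=\frac12$ yields $\rho_0\le Ck_\delta^{d-2}$.

These constants do not depend on $\delta$. Letting first $\delta\to0$ and then $\epsilon\to0$ in eq. (4.6), we arrive at

$$\nu=\lim_{\delta\to0^-}\frac{\ln m_R}{\ln|\delta|}=\frac1\theta,\qquad\beta=\lim_{\delta\to0^+}\frac{\ln\sqrt{\rho_0}}{\ln\delta}=\frac{d-2}2\,\nu.\tag{4.7}$$

The transition is second order, and its exponents do not depend on the classical potential.

On the critical trajectory itself, eqs. (2.10), (2.16) apply with the same constants at every sufficiently small scale $k_1$. Choosing $k_1$ proportional to $\rho^{1/(d-2)}$ we find, for small $\rho$ and $k\to0$,

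$$C^{-1}\rho^{2/(d-2)}\le U_k'(\rho)\le C\rho^{2/(d-2)}.\tag{4.8}$$

For $d=3$ the critical potential is therefore of order $\rho^3$, and

$$N-1\le\kappa_{cr}\le N+2,\qquad\frac12<\nu=2\beta<1,\qquad\nu>\frac{N-4}{N+16}\quad(N\ge8).\tag{4.9}$$

The values $\kappa_{cr}=N$, $\nu=1$ and $\beta=\frac12$ of ref. [3] are recovered for $N\to\infty$, with explicit bounds on the corrections.

### b) Four dimensions

Steps I-III of section 3a hold for all $d>2$. For $d\ge4$ we have $\gamma\ge1$ and $d-1\ge\alpha$, so eq. (3.7) gives $Q>0$ for all $0<y<1$.

Near $z=0$ we have $P>\Pi$. For $d>4$ this follows from $P/A\to1>1/\gamma$. For $d=4$ it follows from the integral form of eq. (3.6), with the last term absorbed in $c_f$. The positive source $T_\Pi$ then keeps $P>\Pi$ for all $z$. So $B$ increases, contradicting III.

There is thus no non-trivial admissible fixed point. By eq. (4.3), every critical trajectory converges to $u'=0$. In particular, for $d=4$ the running quartic coupling of the critical theory tends to zero for every $N$.

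### c) Two dimensions

For $d=2$ we have $I_k(0)=\tau$. At the minimum of the potential eq. (2.14) reads $\rho_0(k)=\kappa-(N+\vartheta)\tau$. For $N\ge2$ and $\kappa>0$ the minimum reaches the origin at a time $\tau_s$ with

$$\frac\kappa{N+2}\le\tau_s\le\frac\kappa{N-1},\tag{4.10}$$

and the theory ends in the symmetric phase. That the evolution equation respects the Mermin-Wagner theorem is known [19]. Eq. (4.10) adds two-sided bounds on the scale of symmetry restoration.

## 5. Conclusions

We analysed the evolution of the potential of the $O(N)$-symmetric scalar theory with the radial mode included. The following statements hold for the optimized cutoff.

a) For a quartic classical potential and every $N\ge1$, the solution lies between the large $N$ solutions with $N-1$ and $N+2$ components, eq. (2.14). The same is true for regular solutions with a sharp cutoff.

b) For $2<d<4$ and every $N\ge1$ there is exactly one non-trivial admissible fixed point. It has one relevant and no marginal direction, and it attracts all admissible critical trajectories. The transition is second order, with universal exponents obeying $1/2<\nu<1/(d-2)$ and $1/\nu=d-2+O(1/N)$.

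c) For $d\ge4$ all admissible critical trajectories end at the Gaussian fixed point.

d) For $d=2$ and $N\ge2$ the symmetry of the quartic theory is restored at a scale bounded by eq. (4.10).

The condition $u''\ge0$ is preserved by the evolution. The additional finite $N$ fixed points reported in ref. [20] therefore cannot be reached from the classical potential (2.3) within eq. (2.1). The same condition excludes the first order and tricritical regions discussed in ref. [3]. We have not treated these, nor the Abelian Higgs model, nor the wavefunction renormalization.

## References

[1] K.G. Wilson and J. Kogut, Phys. Rep. **12**, 75 (1974); F.J. Wegner and A. Houghton, Phys. Rev. A **8**, 401 (1973); J. Polchinski, Nucl. Phys. B **231**, 269 (1984).

[2] C. Wetterich, Phys. Lett. B **301**, 90 (1993).

[3] N. Tetradis and D.F. Litim, Nucl. Phys. B **464**, 492 (1996), hep-th/9512073.

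[4] D.D. Vvedensky, J. Phys. A **17**, L251 (1984); *ibid.* **20**, L197 (1987).

[5] M. D'Attanasio and T.R. Morris, Phys. Lett. B **409**, 363 (1997); D.F. Litim and E. Marchais, arXiv:1607.02030; B. Knorr, arXiv:2012.06499.

[6] D.F. Litim, hep-th/0203006; A. Jüttner, D.F. Litim and E. Marchais, arXiv:1701.05168; Y. Tan, C. Huang, Y. Chen and W. Fu, arXiv:2211.10249; Y. Tan, W. Fu, L. He and L. Wang, arXiv:2603.21151.

[7] G. Felder, Commun. Math. Phys. **111**, 101 (1987).

[8] P.C. Lima, Commun. Math. Phys. **170**, 529 (1995).

[9] H. Koch and P. Wittwer, Commun. Math. Phys. **106**, 495 (1986).

[10] P.M. Bleher and Ya.G. Sinai, Commun. Math. Phys. **45**, 247 (1975); A. Abdesselam, Commun. Math. Phys. **276**, 727 (2007).

[11] T. Hara, T. Hattori and H. Watanabe, Commun. Math. Phys. **220**, 13 (2001); H. Watanabe, hep-lat/0311005; D.H.U. Marchetti, W.R.P. Conti and L.F. Guidi, arXiv:0802.3317.

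[12] D.F. Litim, Phys. Rev. D **64**, 105007 (2001).

[13] T.R. Morris, JHEP **07**, 027 (2005).

[14] G. Zumbach, Nucl. Phys. B **413**, 754 (1994); Phys. Lett. A **190**, 225 (1994).

[15] M.K. Kwong, Arch. Rational Mech. Anal. **105**, 243 (1989).

[16] Y. Du and H. Matano, J. Eur. Math. Soc. **12**, 279 (2010).

[17] A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall (1964); O.A. Ladyzhenskaya, V.A. Solonnikov and N.N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS (1968).

[18] J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Mathematics **1258**, Springer (1987).

[19] N. Defenu, P. Mati, I.G. Márián, I. Nándori and A. Trombettoni, JHEP **05**, 141 (2015).

[20] S. Yabunaka and B. Delamotte, Phys. Rev. Lett. **119**, 191602 (2017); *ibid.* **121**, 231601 (2018).
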